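\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ph}[1]{\mathrm{e}^{#1}}

\begin{document}

\title{An Analytic Classification of the Surviving Hybrid Textures\\ of the Right-Handed Majorana Neutrino Mass Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the sixty neutrino mass matrices whose inverse has one zero and two equal elements. They originate in the type-I seesaw mechanism from hybrid textures of the right-handed Majorana mass matrix. Earlier random scans ruled out six or eight of them. We replace the scans by inequalities which hold throughout the present $3\sigma$ ranges of the oscillation parameters, for all values of the CP-violating phases. If the sum of the neutrino masses obeys $\Sigma\le 0.077$ eV, forty textures are excluded and exactly twenty survive. If $\Sigma\le 0.066$ eV, forty-eight are excluded and exactly twelve survive. Every survivor is realized by an explicit mass matrix, and two of them are obtained from discrete symmetries.
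\end{abstract}

\section{Introduction}
Five of the six neutrino oscillation parameters are now known to a few percent. After the inclusion of JUNO data \cite{juno}, two global fits prefer the Normal Spectrum (NS) to the inverted one at $3.8\sigma$ and $3.9\sigma$ \cite{fit1,fit2}. Cosmological limits on $\Sigma=m_1+m_2+m_3$ have meanwhile come close to the smallest value that oscillations permit. These developments bear directly on schemes which tie the masses to the mixing angles, such as texture zeros \cite{zeros}, vanishing minors \cite{minors,kitagawa} and hybrid textures \cite{hybrid}, the last of which combine one zero with one equality.

In the type-I seesaw mechanism $M_\nu\simeq-M_DM_R^{-1}M_D^T$. For $M_D=\mathrm{diag}(D_e,D_\mu,D_\tau)$ this gives
\begin{equation}
(M_\nu^{-1})_{\alpha\beta}=-\frac{(M_R)_{\alpha\beta}}{D_\alpha D_\beta}.
\end{equation}
A zero of $M_R$ thus becomes a vanishing cofactor of $M_\nu$. An equality in $M_R$ becomes an equality of cofactors when the corresponding products $D_\alpha D_\beta$ agree. The sixty resulting textures are listed in Table 1. Dev, Gautam and Singh \cite{dgs} scanned them numerically and excluded six. The independent scan of Wang \cite{wang} excluded eight, including the texture $VE$, which Ref.~\cite{dgs} found viable. Single vanishing minors have recently been confronted with new data \cite{kitagawa}, but we know of no later classification of the hybrid textures of $M_\nu^{-1}$.

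In this work we prove that forty of the textures are incompatible with $\Sigma\le0.077$ eV and forty-eight with $\Sigma\le0.066$ eV, and that neither number can be increased. For comparison, imposing $\Sigma\le 0.077$ eV on the lowest masses tabulated in Ref.~\cite{dgs} would remove only twenty-four. The main tool is an ordering of the moduli of the elements of $M_\nu^{-1}$, forced by the zero alone, which rules out many equalities at once. No scan is used: all numbers below follow by substitution in the displayed formulas.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $A$: $a=0$ & $B$: $b=0$ & $C$: $c=0$ & $D$: $d=0$ & $E$: $e=0$ & $F$: $f=0$\\ \hline
$I$ & $b,c$ & $a,c$ & $a,b$ & \fbox{$a,b$} & \fbox{$a,b$} & \fbox{$a,b$}\\
$II$ & $b,d$ & $a,d$ & $a,d$ & \fbox{$a,c$} & \fbox{$a,c$} & \fbox{$a,c$}\\
$III$ & $b,e$ & $a,e$ & $a,e$ & $a,e$ & $a,d$ & $a,d$\\
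$IV$ & $b,f$ & $a,f$ & $a,f$ & $a,f$ & $a,f$ & $a,e$\\
$V$ & $c,d$ & \underline{$c,d$} & $b,d$ & \fbox{$b,c$} & \fbox{$b,c$} & \fbox{$b,c$}\\
$VI$ & $c,e$ & $c,e$ & $b,e$ & $b,e$ & $b,d$ & $b,d$\\
$VII$ & $c,f$ & $c,f$ & \underline{$b,f$} & $b,f$ & $b,f$ & $b,e$\\
$VIII$ & $d,e$ & \underline{$d,e$} & \underline{$d,e$} & $c,e$ & $c,d$ & $c,d$\\
$IX$ & $d,f$ & \underline{$d,f$} & \underline{$d,f$} & $c,f$ & $c,f$ & $c,e$\\
$X$ & $e,f$ & \underline{$e,f$} & \underline{$e,f$} & \fbox{$e,f$} & \fbox{$d,f$} & \fbox{$d,e$}\\ \hline
\end{tabular}
\caption{The sixty textures, labelled as in Ref.~\cite{dgs}. The letters $a,\dots,f$ denote the $ee$, $e\mu$, $e\tau$, $\mu\mu$, $\mu\tau$, $\tau\tau$ elements, and each entry names the equal pair. Boxed textures survive $\Sigma\le0.066$ eV. Boxed and underlined textures survive $\Sigma\le0.077$ eV.}
\end{table}

\section{The Neutrino Mass Matrix}
With diagonal charged lepton masses, the Majorana mass matrix is
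\begin{equation}
M_\nu=P_l\,U P_\nu\,\mathrm{diag}(m_1,m_2,m_3)\,P_\nu U^TP_l ,
\end{equation}
where $U$ is in the standard parametrization, $P_\nu$ holds the Majorana phases and $P_l$ holds three unobservable phases. We abbreviate
\[
s=\sin\theta_{23},\quad k=\cos\theta_{23},\quad T=s/k,\quad \sigma=\sin\theta_{13},\quad\gamma=\cos\theta_{13},
\]
and write $s_{12}$, $c_{12}$ for $\sin\theta_{12}$, $\cos\theta_{12}$. Then $U=\Gamma O\Gamma^*R_{12}$, where $R_{12}$ is the real 1-2 rotation, $\Gamma=\mathrm{diag}(\ph{-i\delta},1,1)$ and
\begin{equation}
O=\begin{pmatrix}\gamma&0&\sigma\\-s\sigma&k&s\gamma\\-k\sigma&-s&k\gamma\end{pmatrix}.
\end{equation}
If $m_1=0$, the cofactors of $M_\nu$ have moduli proportional to $|U_{\alpha1}U_{\beta1}|$ and none vanishes. For NS we may therefore take $M_\nu$ to be invertible.

Let $\tilde m^2=m_1^2+s_{12}^2\Delta m^2_{21}$. After the phases $P_l\Gamma$ are removed, the matrix $(m_1m_2/\tilde m)(M_\nu^{-1})^*$ becomes
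\begin{equation}\label{W}
W=\begin{pmatrix}a&b&c\\b&d&e\\c&e&f\end{pmatrix}
=O\begin{pmatrix}p&q&0\\q&t&0\\0&0&y\end{pmatrix}O^T ,
\end{equation}
with
\begin{equation}\label{pqt}
p=\ph{2i\delta}(c_{12}^2z_1+s_{12}^2z_2),\qquad q=\ph{i\delta}s_{12}c_{12}(z_2-z_1),\qquad t=s_{12}^2z_1+c_{12}^2z_2 .
\end{equation}
Here $|z_1|=m_2/\tilde m$, $|z_2|=m_1/\tilde m$ and $|y|=r\equiv m_1m_2/(\tilde m m_3)$, and the phases of $z_1,z_2,y$ are free. We use the overall phase to make $q>0$. Equation \eqref{pqt} gives three relations in which the Majorana phases no longer appear explicitly:
\begin{equation}\label{inv}
q^2+|t|^2=1,\qquad |p|^2-|t|^2=Z,\qquad q(p+t^*)=-X\ph{i\delta},
\end{equation}
where
\[
Z=\kappa\cos2\theta_{12},\qquad X=\kappa s_{12}c_{12},\qquad \kappa=\Delta m^2_{21}/\tilde m^2 .
\]

\subsection{Hybrid Textures of the Inverse Mass Matrix}
The phases in $P_l$ can give any two distinct elements an arbitrary relative phase. A hybrid texture therefore occurs if and only if one element of $W$ vanishes and two others have equal \emph{moduli}. With
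\[
w=p-y,\qquad v=y+\sigma^2w=\gamma^2y+\sigma^2p,
\]
the elements are
\begin{align}
a&=y+\gamma^2w, & d&=k^2t+s^2v-2sk\sigma q,\nonumber\\
b&=\gamma(kq-s\sigma w), & e&=sk(v-t)+(s^2-k^2)\sigma q,\label{el}\\
c&=-\gamma(sq+k\sigma w), & f&=s^2t+k^2v+2sk\sigma q .\nonumber
\end{align}
Two consequences will be needed. The real part of the last relation in Eq.~\eqref{inv} gives
\begin{equation}\label{rew}
\gamma^2\,\re w=-\frac{X\cos\delta}{q}-\re(t+v).
\end{equation}
Next, let $H=WW^\dagger$. Since $1+Z-X^2=|z_1z_2|^2\ge0$,
\begin{equation}\label{H22}
H_{22}=k^2+s^2\sigma^2(1+Z)+2sk\sigma X\cos\delta+s^2\gamma^2r^2\ \ge\ (k-s\sigma X)^2+s^2\gamma^2r^2 .
\end{equation}

The construction can be reversed. Take any $p,t,y$ and $q>0$, in any normalization, with $|p|>|t|$, and put
\begin{equation}\label{rev1}
\Lambda=\sqrt{(|p|^2-|t|^2)^2+4q^2|p+t^*|^2},\qquad
\lambda_{1,2}=\tfrac12\left(|p|^2+|t|^2+2q^2\pm\Lambda\right).
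\end{equation}
The Takagi factorization of the $2\times2$ block shows that Eq.~\eqref{W} describes neutrinos with the angles $\theta_{13},\theta_{23}$ contained in $O$ and with
\begin{equation}\label{rev2}
\cos2\theta_{12}=\frac{|p|^2-|t|^2}{\Lambda},\qquad \delta=\arg(-p-t^*),\qquad
m_1^2:m_2^2:m_3^2=\frac1{\lambda_1}:\frac1{\lambda_2}:\frac1{|y|^2}.
\end{equation}

Finally, we use the known 2-3 permutation symmetry \cite{dgs,fxz}. Combined with complex conjugation it acts as
\begin{equation}\label{perm}
|b|\leftrightarrow|c|,\qquad |d|\leftrightarrow|f|,\qquad s^2\to1-s^2,\qquad\delta\to540^\circ-\delta ,
\end{equation}
and leaves the masses, $\theta_{12}$ and $\theta_{13}$ unchanged. It exchanges classes $B\leftrightarrow C$ and $D\leftrightarrow F$, and maps class $E$ to itself.

\section{Analysis and Results}
We call a texture viable if it can be realized with all six oscillation parameters in the $3\sigma$ ranges of Ref.~\cite{fit1}, given in Table 2. The exclusions are proved on the larger region $\mathcal R$ of that table. This region also contains the $3\sigma$ ranges of Ref.~\cite{fit2}, and it is invariant under Eq.~\eqref{perm}.

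\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Parameter & $3\sigma$ range for NS \cite{fit1} & Region $\mathcal R$\\ \hline
$\Delta m^2_{21}$ [meV$^2$] & 72.2--76.3 & 72--77\\
$\Delta m^2_{31}$ [meV$^2$] & 2461--2553 & 2460--2560\\
$\sin^2\theta_{12}$ & 0.2866--0.3208 & 0.286--0.322\\
$\sin^2\theta_{23}$ & 0.440--0.587 & 0.41--0.59\\
$\sin^2\theta_{13}$ & 0.02046--0.02376 & 0.020--0.024\\
$\delta$ & $133^\circ$--$352^\circ$ & arbitrary\\ \hline
\end{tabular}
\caption{Oscillation parameters.}
\end{table}

Cosmological limits depend on the model and on the prior. At 95\% confidence level and with the prior $\Sigma>0$, DESI and CMB data give $\Sigma<0.0642$ eV in $\Lambda$CDM \cite{desi2}. With evolving dark energy, a combined analysis that includes full-shape clustering gives $\Sigma<0.077$ eV \cite{ivanov}, while other combinations give $0.128$ and $0.166$ eV \cite{desi26}. Imposing the oscillation minimum as a prior also weakens the limits, for example from $0.072$ to $0.113$ eV in Ref.~\cite{desi1}. We therefore state the results as a function of $\Sigma$. For NS they are as follows.
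\begin{itemize}
\item[(i)] The ten textures of class $A$ and $IB$, $IC$, $IIC$, $IIIB$, $IIIC$, $IVB$ are excluded for every $\Sigma$.
\item[(ii)] $IIB$ and $IVC$ require $\Sigma>0.17$ eV.
\item[(iii)] \textbf{For any upper limit on $\Sigma$ between 0.073 and 0.077 eV, exactly twenty textures are viable.} They are the twelve in (iv) and
\[
VB,\ VIIIB,\ IXB,\ XB,\ VIIC,\ VIIIC,\ IXC,\ XC .
\]
\item[(iv)] \textbf{For $\Sigma\le0.066$ eV, exactly twelve textures are viable:}
\[
ID,\ IID,\ VD,\ XD,\quad IE,\ IIE,\ VE,\ XE,\quad IF,\ IIF,\ VF,\ XF .
\]
\end{itemize}
An inverted spectrum has $\Sigma>0.097$ eV, so (iii) and (iv) need no assumption about the ordering. Items (i) and (ii) prove, for present data, what the scan of Ref.~\cite{dgs} indicated. Items (iii) and (iv) are the main new results.

Below, masses are in meV and constants are rounded in the safe direction. On $\mathcal R$,
\begin{gather*}
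0.64\le s,k\le0.769,\qquad sk\ge0.491,\qquad T^{\pm1}\le1.2,\qquad |1-T^2|\le0.44,\\
\sigma\le0.155,\qquad T^{\pm1}\sigma\le0.186,\qquad \gamma s,\ \gamma k\ge0.632,\qquad \frac{\sigma}{\gamma k}\le0.245,\qquad \frac{s\sigma}{\gamma},\ \frac{k\sigma}{\gamma}\le0.121 .
\end{gather*}

\subsection{Classes $A$, $B$ and $C$ for Arbitrary Masses}
In this subsection only, we rescale $W$ so that its singular values are $1$, $x=m_1/m_2$ and $\rho=m_1/m_3$. Equations \eqref{pqt} and \eqref{el} give $|a|\ge\gamma^2\cos2\theta_{12}-\sigma^2>0$, which excludes class $A$.

On $\mathcal R$ we have $|U_{11}|^2\ge0.661$. For $j=2,3$ we also have $|U_{j1}|^2\le0.29$ and $|U_{j3}|^2-\sigma^2\ge0.37$. Unitarity then gives
\begin{equation}\label{gap}
H_{11}-H_{jj}=(|U_{11}|^2-|U_{j1}|^2)(1-x^2)+(|U_{j3}|^2-\sigma^2)(x^2-\rho^2)\ge0.37(1-\rho^2).
\end{equation}
In class $B$ the zero means that
\begin{equation}\label{B0}
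q=T\sigma w,\qquad c=-\frac{\gamma\sigma}{k}\,w=-\frac{\sigma}{\gamma k}(a-y).
\end{equation}
Hence $|c|\le0.245(1+\rho)$, and $|a|^2=H_{11}-|c|^2\ge0.42>|c|^2$. This excludes $IB$. Also $|a|^2-|f|^2=H_{11}-H_{33}+|e|^2>0$, which excludes $IVB$. Further,
\begin{equation}\label{ade}
|a|^2-|d|^2-|e|^2\ \ge\ 0.37(1-\rho^2)-|c|^2\ \ge\ (1+\rho)\left[0.37(1-\rho)-0.0601(1+\rho)\right].
\end{equation}
This is positive for $\rho\le0.72$. So $IIB$ and $IIIB$ need $\rho>0.72$, which implies $m_1>51$, $m_3>71$ and $\Sigma>170$.

For $IIIB$, Eq.~\eqref{ade} also requires $|c|^2\ge0.37(1-\rho^2)$, while $|a||c|=|e||c|=|H_{12}|$. An off-diagonal element of a Hermitian matrix is at most half the spread of its eigenvalues, so $|H_{12}|\le(1-\rho^2)/2$. Together these give $1-\rho^2\ge4(0.37)(0.42)>0.62$, which contradicts $\rho>0.72$. With Eq.~\eqref{perm}, this proves (i) and (ii).

The zero itself bounds the mass from below, as is familiar for vanishing minors \cite{minors}. If $m_1\le6$, then $1-x\ge0.422$ and $\rho\le0.121$, and Eq.~\eqref{pqt} gives
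\[
q\ge s_{12}c_{12}(1-x)>0.190,\qquad T\sigma|w|\le0.186\left[1-s_{12}^2(1-x)+\rho\right]<0.187 .
\]
This contradicts Eq.~\eqref{B0}. Classes $B$ and $C$ therefore require
\begin{equation}\label{Bmin}
m_1>6,\qquad \Sigma>66.3 .
\end{equation}

\subsection{Bounds for a Light Spectrum}
We return to the normalization \eqref{inv} and assume $\Sigma\le77$. Then $m_1<11.7$ and $Z\ge0.16$.

Divide the range of $m_1$ into the five intervals $[m_-,m_+]$ of Table 3. The quantity $r^2=m_1^2m_2^2/(\tilde m^2m_3^2)$ increases with $m_1$ and $\Delta m^2_{21}$, and decreases with $s_{12}^2$ and $\Delta m^2_{31}$. On each interval, therefore, $r\le\bar r$, $X\le\bar X$ and $Z\le\bar Z$, where
\[
\bar r^2=\frac{m_+^2(m_+^2+77)}{(m_+^2+22.022)(m_+^2+2460)},\qquad
\frac{\bar X}{0.46725}=\frac{\bar Z}{0.428}=\frac{77}{m_-^2+22.022}.
\]
Since $|p|^2\le1+Z$, every row gives $|v|\le0.976\,\bar r+0.024\sqrt{1+\bar Z}\le0.29$. Also $|p|\ge\sqrt Z\ge0.4$, so
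\begin{equation}\label{abig}
|a|\ge0.976|p|-0.024\,r\ge0.959|p|,\qquad |a|^2\ge0.919\,(|t|^2+0.16).
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccc|ccc|ccc|}
\hline
$m_1$ [meV] & $\bar r$ & $\bar X$ & $\bar Z$ & $\omega$ & $u$ & $q_0$ & $G_1$ & $G_2$ & $G_3$\\ \hline
0--4 & 0.126 & 1.634 & 1.497 & 1.540 & 0.157 & 0.840 & 0.020 & 0.063 & 0.006\\
4--6 & 0.168 & 0.947 & 0.867 & 1.338 & 0.193 & 0.810 & 0.065 & 0.060 & 0.050\\
6--8 & 0.204 & 0.621 & 0.568 & 1.238 & 0.224 & 0.780 & 0.063 & 0.040 & 0.053\\
8--10 & 0.239 & 0.419 & 0.384 & 1.180 & 0.256 & 0.750 & 0.037 & 0.027 & 0.039\\
10--11.7 & 0.267 & 0.295 & 0.271 & 1.146 & 0.282 & 0.733 & 0.006 & 0.004 & 0.023\\ \hline
\end{tabular}
\caption{Bounds valid on $\mathcal R$. The last six columns are defined in Sec.~3.4. The margins $G_i$ are rounded down.}
\end{table}

\subsection{Classes $B$ and $C$}
We show that in class $B$, for $\Sigma\le77$,
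\begin{equation}\label{orderB}
|c|<|e|\qquad\text{and}\qquad|c|<|f| .
\end{equation}
By Eq.~\eqref{Bmin}, only the last three rows of Table 3 matter. By Eq.~\eqref{B0}, $w$ is real and positive, and $|c|\le0.24\,w$. In the three rows, $w\le\sqrt{1+\bar Z}+\bar r\le1.457,\ 1.416,\ 1.395$. Hence $q\le0.272$, $|t|^2\ge0.926$ and $|t|\ge0.962$. Equation \eqref{el} becomes
\[
e=sk\,(y+T^2\sigma^2w-t),\qquad f=s^2t+Ay+\lambda p,
\]
where $\lambda=(1+s^2)\sigma^2$, $A=k^2-\lambda$ and $T^2\sigma^2\le0.035$.

\emph{The element $e$.} If $\re y\ge0$, then $w\le|p|\le1.253$, and
\[
|e|\ge0.491\,(0.962-0.267-0.044)>0.319>|c| .
\]
If $\re y<0$, then $|y+T^2\sigma^2w|^2\le\bar r^2+0.051^2$. The three rows give $|e|\ge0.369,\ 0.352,\ 0.338$, whereas $|c|\le0.350,\ 0.340,\ 0.335$.

\emph{The element $f$.} We have $|f|-|c|\ge s^2|t|-N$ with $N=|Ay+\lambda p|+(\gamma\sigma/k)\,w$. The identity
\[
|Ay+\lambda p|^2+A\lambda|p-y|^2=k^2\left(Ar^2+\lambda|p|^2\right)
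\]
and the Cauchy--Schwarz inequality give
\[
N^2\le\left(k^2+\frac{\gamma^2\sigma^2}{A\lambda}\right)\left(Ar^2+\lambda|p|^2\right)
\le\left(k^4+\frac{\gamma^2}{1+s^2}\right)r^2+\sigma^2\left(1-s^4+\frac{\gamma^2}{A}\right)|p|^2 .
\]
After division by $s^4$, both coefficients decrease with $s^2$ on $\mathcal R$, because $s^4A$ increases there. At $s^2=0.41$ we obtain
\[
N^2/s^4\le6.21\,\bar r^2+0.37\,(1+\bar Z)\le0.839,\ 0.867,\ 0.913 .
\]
All three values are smaller than $|t|^2$, which proves Eq.~\eqref{orderB}. Thus $VIB$, $VIIB$ and their partners $VIC$, $VC$ are excluded.

\subsection{Classes $D$, $E$ and $F$}
We show that in these classes, for $\Sigma\le77$,
\begin{equation}\label{order}
\min(|a|,|b|,|c|)>\max(|d|,|e|,|f|).
\end{equation}
No element of the first row can then equal an element of the $\mu\tau$ block. This excludes six textures in each class.

Solving $d=0$ or $e=0$ for $t$ gives
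\begin{align}
D:&\quad t=2T\sigma q-T^2v, & e&=Tv-\sigma q, & f&=t+v=2T\sigma q+(1-T^2)v,\label{D0}\\
E:&\quad t=v+(T-T^{-1})\sigma q, & d&=v-\sigma q/T, & f&=v+T\sigma q .\label{E0}
\end{align}
In both cases $|t|\le0.372\,q+0.418$, and $q^2+|t|^2=1$ then forces $|t|^2<1/2$. Therefore
\[
|w|\le\omega\equiv\sqrt{\bar Z+\tfrac12}+\bar r,\qquad |v|\le u\equiv0.976\,\bar r+0.024\sqrt{\bar Z+\tfrac12}.
\]
In class $D$ we have, in addition, $q\ge q_0$, since each tabulated $q_0$ satisfies $q_0^2+(0.372\,q_0+1.44\,u)^2<1$.

\emph{Class $D$, the element $a$.} Equation \eqref{D0} implies $2T\sigma q=t+T^2v$ and $e=(Tv-t/T)/2$. Using $u^2<0.08$,
\begin{align*}
|e|^2&\le\tfrac12\left(T^2|v|^2+T^{-2}|t|^2\right)\le0.058+0.72|t|^2,\\
|f|^2&=4\sigma^2q^2+(1-T^2)|v|^2+(1-T^{-2})|t|^2\le0.121+0.306|t|^2 .
\end{align*}
Both are smaller than $|a|^2$ by Eq.~\eqref{abig}.

\emph{Class $D$, the element $b$.} Eliminating $q$ in favour of $b$ gives
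\[
e=Ty-\frac{\sigma}{\gamma k}\,b,\qquad f=(1-T^2)\,y+\frac{2T\sigma}{\gamma k}\,b+\frac{\sigma^2}{k^2}\,w .
\]
Hence $|e|\le1.2\,r+0.245|b|$ and $|f|\le0.44\,r+0.588|b|+0.0586|w|$. If $|b|\le|f|$, then $|b|\le\beta\equiv1.07\,\bar r+0.143\,\omega$. If $|b|\le|e|$, then $|b|\le1.59\,\bar r$, which is below $\beta$ in every row. In either case $H_{22}=|b|^2+|e|^2$ and Eq.~\eqref{H22} would require
\[
G_1\equiv(0.64-0.12\bar X)^2+0.4\,\bar r^2-\beta^2-(1.2\,\bar r+0.245\beta)^2\le0 .
\]
Here we used that $(1.2\,r+0.245\beta)^2-0.4\,r^2$ increases with $r$. Table 3 shows $G_1>0$, so $|b|>|e|,|f|$.

\emph{Class $D$, the element $c$.} We have $|c|\ge\gamma sq-\gamma k\sigma|\re w|$. The last term can be bounded in two ways. One is $|\re w|\le\omega$. The other is Eq.~\eqref{rew}, together with $t+v=f$ and $k|f|\le0.239+0.282\,u$. The result is
\[
\gamma k\sigma|\re w|\le J\equiv\min\left\{0.118\,\omega,\ \ 0.121\,\bar X/q_0+0.038+0.045\,u\right\}.
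\]
From Eq.~\eqref{D0},
\[
\gamma sq-|e|\ge(\gamma s-\sigma)q-Tu,\qquad \gamma sq-|f|\ge(\gamma s-2T\sigma)q-0.44\,u .
\]
Both right-hand sides are concave in $\theta_{23}$, so it suffices to evaluate them at $s^2=0.41$ and $0.59$. They are at least
\[
K\equiv\min\{0.477q_0-0.834u,\ \ 0.603q_0-1.2u,\ \ 0.374q_0-0.44u\}.
\]
Table 3 shows $G_2\equiv K-J>0$, so $|c|>|e|,|f|$. This proves Eq.~\eqref{order} for class $D$, and Eq.~\eqref{perm} carries it to class $F$.

\emph{Class $E$.} Equation \eqref{E0} gives $|t|\le u+0.057$. Hence $q\ge0.94$ and $|t+v|\le2u+0.057$. It also gives $|d|,|f|\le u+0.186\,q$. From $|b|\ge\gamma kq-\gamma s\sigma|\re w|$ and Eq.~\eqref{rew},
\begin{align*}
|b|-\max(|d|,|f|)&\ge0.446\,q-u-0.121\left(\bar X/q+2u+0.057\right)\\
&\ge G_3\equiv0.412-1.242\,u-0.129\bar X ,
\end{align*}
which is positive in every row. The same holds for $|c|$ by Eq.~\eqref{perm}.

For $a$ we use Eq.~\eqref{el}, which gives $|d|\le k^2|t|+s^2u+\sigma$ and $|f|\le s^2|t|+k^2u+\sigma$. These bounds are linear in $s^2$. Evaluating them at the end points and applying the Cauchy--Schwarz inequality,
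\[
|d|,|f|\le\max\{0.59|t|+0.271,\ 0.41|t|+0.322\}\le0.91\sqrt{|t|^2+0.16}<|a| .
\]
This completes the proof of Eq.~\eqref{order}.

For $\Sigma\le77$ we have now excluded ten textures in class $A$ and six in each of the other five classes, forty in all. For $\Sigma\le66$, Eq.~\eqref{Bmin} removes the eight that remain in classes $B$ and $C$.

\subsection{The Surviving Textures}
It remains to realize the other textures. In each example below the zero and the equality hold exactly by construction, and Eq.~\eqref{el} fixes the quantities not listed. The normalization is arbitrary. We take $s^2=1/2$ and $\sigma=0.15$ unless stated otherwise.

In class $B$ we put $w=1$ and $q=T\sigma$, so that $b=0$.
\begin{enumerate}
\item $VB$: $s^2=0.56$, $\sigma^2=0.0237$, $y=-0.132\,\ph{-i18^\circ}$ and $d=|c|\,\ph{-i18^\circ}$.
\item $VIIIB$, $IXB$, $XB$: $d=-\sigma^2-0.375i$ and $e=|d|\,\ph{i112^\circ}$. Then $y=d+e$, $t=d-e+\sigma^2$ and $f=-d^*$.
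\end{enumerate}
In classes $D$ and $E$ we put $q=1$ and take $t$ from Eq.~\eqref{D0} or \eqref{E0}. Where $a$ is prescribed, $y=a-\gamma^2w$.
\begin{enumerate}
\setcounter{enumi}{2}
\item $ID$: $w=-0.755+0.46i$ and $a=|b|\,\ph{i140^\circ}$.
\item $IID$: $s^2=0.555$, $\sigma=0.145$, $w=-0.21+0.82i$ and $a=|c|\,\ph{i96^\circ}$.
\item $VD$: $w=0.94i$ and $y=0.113$. Then $c=-b^*$.
\item $XD$: $w=-0.2+0.97i$ and $v=-\sigma$. Then $f=-e=2\sigma$.
\item $IE$: $w=-0.835+0.46i$ and $a=|b|\,\ph{i150^\circ}$.
\item $VE$, $XE$: $w=1.05i$ and $y=-0.106i$. Then $c=-b^*$ and $f=-d^*$.
\end{enumerate}
Table 4 gives the parameters that follow from Eqs.~\eqref{rev1} and \eqref{rev2} when the scale is fixed by $\Delta m^2_{31}=2480$ meV$^2$. All of them lie in the $3\sigma$ ranges of Table 2, and so do their images under Eq.~\eqref{perm}. The images realize $VIIC$, $XC$, $IXC$, $VIIIC$, $IIF$, $IF$, $VF$, $XF$ and $IIE$. This proves (iii) and (iv).

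\begin{table}[ht]
\centering
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
No. & $p$ & $t$ & $y$ & $s_{12}^2$ & $\delta$ & $\Delta m^2_{21}$ & $\Sigma$\\ \hline
1 & $0.8745+0.0408i$ & $0.6856-0.2130i$ & $-0.1255+0.0408i$ & 0.292 & $189^\circ$ & 73.9 & 67.9\\
2 & $0.8368-0.0267i$ & $0.1407-0.7233i$ & $-0.1632-0.0267i$ & 0.299 & $215^\circ$ & 73.2 & 72.3\\
3 & $-0.6143+0.5116i$ & $0.1763-0.0619i$ & $0.1407+0.0516i$ & 0.307 & $307^\circ$ & 74.9 & 65.3\\
4 & $-0.0798+0.7346i$ & $0.1670+0.0850i$ & $0.1302-0.0854i$ & 0.318 & $262^\circ$ & 73.1 & 65.8\\
5 & $0.1130+0.9400i$ & $0.1870-0.0212i$ & $0.1130$ & 0.303 & $253^\circ$ & 73.4 & 62.7\\
6 & $-0.3455+0.9482i$ & $0.4500$ & $-0.1455-0.0218i$ & 0.303 & $264^\circ$ & 74.0 & 64.2\\
7 & $-0.7013+0.4044i$ & $0.1149-0.0452i$ & $0.1337-0.0556i$ & 0.301 & $323^\circ$ & 74.5 & 64.9\\
8 & $0.9440i$ & $-0.0824i$ & $-0.1060i$ & 0.302 & $270^\circ$ & 73.6 & 62.4\\ \hline
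\end{tabular}
\caption{The examples of Sec.~3.5, with $\Delta m^2_{21}$ in meV$^2$ and $\Sigma$ in meV.}
\end{table}

Viability here means compatibility with each $3\sigma$ interval separately. The example for $VIIC$, with $s^2=0.44$ and $\delta\simeq351^\circ$, sits at the edge of two intervals. It is the only one that falls outside the ranges of the second fit \cite{fit2}.

Example 8 has $\mu$-$\tau$ reflection symmetry, whose combination with a zero of $M_\nu^{-1}$ was studied in Ref.~\cite{nishi}. It also lies within the ranges used in Ref.~\cite{wang}, so the exclusion of $VE$ (called E5 there) does not hold.

\section{Symmetry Realization}
The model of Ref.~\cite{dgs} produces $IA$, which is excluded for NS. A change of its scalar singlets gives textures that survive. In that model the dimension-four terms conserve the three family lepton numbers, which are broken softly as in Ref.~\cite{gl}. A $\mathbb Z_2\times\mathbb Z_4$ symmetry gives diagonal charged lepton masses and $D_\mu=D_\tau$. The $\mathbb Z_4$ acts on the right-handed neutrinos as
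\[
\nu_{eR}\to-i\nu_{eR},\qquad\nu_{\mu R}\to i\nu_{\tau R},\qquad\nu_{\tau R}\to i\nu_{\mu R}.
\]
The only invariant bare masses are then $(M_R)_{e\mu}=(M_R)_{e\tau}=M_1$ and $(M_R)_{\mu\mu}=-(M_R)_{\tau\tau}=M_2$.

Let $\chi_{\alpha\beta}$ be a $\mathbb Z_2$-even scalar singlet with family numbers opposite to those of $\nu_{\alpha R}\nu_{\beta R}$. Its Yukawa coupling contributes to $(M_R)_{\alpha\beta}$ alone. These couplings are $\mathbb Z_4$ invariant if
\[
\chi_{ee}\to-\chi_{ee},\qquad\chi_{\mu\mu}\leftrightarrow-\chi_{\tau\tau},\qquad\chi_{e\mu}\leftrightarrow\chi_{e\tau}.
\]
Denote the contribution of $\langle\chi_{\alpha\beta}\rangle$ by $x_{\alpha\beta}$. The sets $\{\chi_{ee},\chi_{\mu\mu},\chi_{\tau\tau}\}$ and $\{\chi_{ee},\chi_{e\mu},\chi_{e\tau}\}$ give, respectively,
\[
M_R=\begin{pmatrix}x_{ee}&M_1&M_1\\M_1&M_2+x_{\mu\mu}&0\\M_1&0&x_{\tau\tau}-M_2\end{pmatrix},\qquad
M_R=\begin{pmatrix}x_{ee}&M_1+x_{e\mu}&M_1+x_{e\tau}\\M_1+x_{e\mu}&M_2&0\\M_1+x_{e\tau}&0&-M_2\end{pmatrix}.
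\]
Since $D_\mu=D_\tau$, the first matrix yields $VE$. The second yields $XE$ after the $\tau$ fields are rephased by $i$. These are tree-level statements, and the vacuum expectation values are treated as free parameters, as in Ref.~\cite{dgs}.

\section{Summary}
We have classified analytically the sixty textures with one vanishing cofactor and two equal cofactors. For a light normal spectrum, the vanishing cofactor forces the orderings \eqref{orderB} and \eqref{order} on the elements of $M_\nu^{-1}$, and these forbid most equalities. Exactly twenty textures are viable for $\Sigma\le0.077$ eV and exactly twelve for $\Sigma\le0.066$ eV, compared with the fifty-four and fifty-two left by the earlier scans. The twelve follow one rule: the zero lies in the $\mu\tau$ block, and the two equal elements lie either both in that block or both in the electron row.

These counts are conditional on the cosmological limit. Under the $\Lambda$CDM value $\Sigma<0.0642$ eV, at most these twelve survive, and at least $VD$, $VF$, $VE$ and $XE$ do. For limits between $0.077$ and $0.17$ eV we have proved eighteen exclusions for the normal spectrum, but have not determined the exact number.

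\end{document}
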